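\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[An elementary approach to overcomplete sets]{An elementary approach to overcomplete sets\\ in non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overcomplete set, WLD Banach space, hyperplane}
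\subjclass[2020]{46B26 (primary), and 46B20, 46A35 (secondary).}

\begin{abstract}
Russo and Somaglia proved that overcomplete sets exist, under CH, in WLD Banach spaces of density $\omega_1$, and that they exist neither in larger WLD spaces nor in $\ell_1(\omega_1)$. We give a short proof of this theorem directly from the definitions. It needs no Marku\v{s}evi\v{c} basis, no free set theorem and no construction by transfinite induction.
\end{abstract}
\maketitle

\section{Introduction}
By a classical result of Klee \cite{Klee}, a separable Banach space always contains a sequence that stays linearly dense however it is thinned out. Indeed, let $(x_n)_{n<\omega}$ be bounded and linearly dense. Along the curve $\lambda\mapsto\sum_n\lambda^nx_n$, a non-zero functional becomes a non-zero power series, so it has only finitely many zeros in $[0,1/2]$. Russo and Somaglia \cite{RS} carried this notion over to spaces of arbitrary density.

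\begin{definition}
Let $X$ be a Banach space. A set $S\subseteq X$ of cardinality $\dens X$ is \emph{overcomplete} if all its subsets of that same cardinality are linearly dense in $X$.
\end{definition}

The aim of this note is to simplify the proof of their main result, which reads as follows.

\begin{theoremA}[Russo and Somaglia, \cite{RS}]\leavevmode
\begin{enumerate}[\normalfont(i)]
\item {\rm (CH)} Every WLD Banach space of density $\omega_1$ has an overcomplete set.
\item No WLD Banach space of density at least $\omega_2$ has an overcomplete set.
\item The space $\ell_1(\omega_1)$ has no overcomplete set.
\end{enumerate}
\end{theoremA}

Part (i) is a quick diagonalisation. Our proof of it is that of \cite{RS} with the induction removed, and we claim no new idea there. Koszmider \cite{K} later showed, by combining Klee's curve with a coherent sequence of injections, that CH can be omitted. The substance of Theorem A lies in the two negative statements, and these are the ones that we prove differently.\smallskip

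The proof of (ii) in \cite{RS} rests on two substantial theorems: the existence of Marku\v{s}evi\v{c} bases in WLD spaces (see \cite[Theorem 5.37]{HMVZ}) and Hajnal's theorem on free sets \cite{Haj}. When $\cf(\dens X)>\omega_1$, the latter can be replaced by covering $X$ with $\omega_1$ hyperplanes and counting; for arguments of this type see \cite[Proposition 3.10]{RS}, \cite[Section 6]{K} and the paper of G{\l}odkowski and Koszmider \cite{GK}. They are the closest precedents of our proof. We observe that, if the hyperplanes are first sorted by the size of their intersection with the given set, then one line of counting handles all cofinalities together. Moreover, the hyperplanes come from a standard exhaustion argument, so that neither of the two theorems is needed.\smallskip

We know of two earlier proofs of (iii). The one in \cite{RS} stabilises a monotone function on $\omega_1$, runs a transfinite sliding hump, and shows by perturbation that the resulting long sequence is equivalent to the basis of $\ell_1(\omega_1)$. The one in \cite[Section 5]{K} covers, more generally, all spaces of density $\omega_1$ that contain $\ell_1(\omega_1)$. It uses points of large weak$^*$ character in the dual ball to construct two independent functionals that are constant on a large subset of the given set. From \cite{RS} we keep the idea of splitting a vector into a head and a tail. In place of either construction, we take a maximal subset whose span stays away from one basis vector and apply the triangle inequality once.\smallskip

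Section \ref{S: prelim} fixes the notation, and Theorem A is proved in Section \ref{S: existence}.

\section{Preliminaries}\label{S: prelim}
Banach spaces are real and functionals are bounded and linear. A \emph{hyperplane} is the kernel of a non-zero functional. By the Hahn--Banach theorem, a set is linearly dense exactly when no hyperplane contains it. CH is the statement $\mathfrak{c}=\omega_1$.

A Banach space $X$ is \emph{weakly Lindel\"of determined} (WLD) \cite{AM} if $X^*$ admits a bounded, linear, weak$^*$-to-pointwise continuous injection into some $\ell_\infty^c(\Gamma)$, the space of bounded, countably supported functions on $\Gamma$. The coordinates of this injection are weak$^*$ continuous functionals, hence they are evaluations at vectors of $X$. Let $D$ be the set of these vectors. Then $D$ is linearly dense, by injectivity, and
$$\supp f:=\{d\in D\colon f(d)\neq0\}$$
is countable for every $f\in X^*$. We fix such a set $D$ in each WLD space, and use nothing else about these spaces. Note that every $x\in X$, being the limit of a sequence in $\spn D$, lies in the closed linear span of a countable set $D_x\subseteq D$.

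\section{Existence and non-existence results}\label{S: existence}
The three parts of Theorem A are Theorems \ref{T: small}, \ref{T: large} and \ref{T: l1} below. We begin with the positive one.

\begin{theorem}[CH]\label{T: small}
A WLD Banach space $X$ with $\dens X=\omega_1$ has an overcomplete set.
\end{theorem}

\begin{proof}
Let $D_0$ be the union of the sets $D_x$, where $x$ runs over a dense set of cardinality $\omega_1$. A functional is determined by its restriction to $D_0$, which is countably supported. Hence $|X^*|\leq(\omega_1\cdot\mathfrak{c})^\omega=\mathfrak{c}$, and by CH we can write $X^*\setminus\{0\}=\{f_\alpha\colon\alpha<\omega_1\}$. For each $\alpha<\omega_1$, Baire's theorem provides a vector
$$x_\alpha\in X\setminus\bigcup_{\beta\leq\alpha}\ker f_\beta.$$
The set $S:=\{x_\alpha\colon\alpha<\omega_1\}$ lies in no hyperplane, so it is uncountable, as $X$ is non-separable. Each $S\cap\ker f_\beta\subseteq\{x_\alpha\colon\alpha<\beta\}$ is countable, so $S$ is overcomplete.
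\end{proof}

No additional axiom is assumed from now on. The next lemma takes the place of Hajnal's theorem.

\begin{lemma}\label{L: sort}
Let $X$ be a Banach space and let $\F\subseteq X^*$, with $|\F|\geq\omega_2$, be such that $\{f\in\F\colon f(x)\neq0\}$ is countable for every $x\in X$. If $S\subseteq X$ and $|S|\geq\omega_2$, then $|S\cap\ker f|=|S|$ for some $f\in\F$.
\end{lemma}

\begin{proof}
Order the elements $f$ of $\F$ by the cardinal $|S\cap\ker f|$, breaking ties by any well-ordering. This is a well-ordering of $\F$; let $f_\alpha$ be its $\alpha$-th element. By assumption, the kernels of the functionals $f_\alpha$ ($\alpha<\omega_1$) cover $X$. Therefore,
$$|S|\leq\sum_{\alpha<\omega_1}|S\cap\ker f_\alpha|\leq\omega_1\cdot|S\cap\ker f_{\omega_1}|.$$
Since $|S|>\omega_1$, it follows that $|S\cap\ker f_{\omega_1}|=|S|$.
\end{proof}

\begin{theorem}\label{T: large}
A WLD Banach space $X$ with $\dens X\geq\omega_2$ has no overcomplete set.
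\end{theorem}

\begin{proof}
By Zorn's lemma, there is a maximal family $\F$ of non-zero functionals with pairwise disjoint supports. The union of these supports is linearly dense, because a non-zero functional vanishing on it could be added to $\F$. The supports being countable, we get $|\F|\geq\omega_2$.

Given $x\in X$, only countably many of these disjoint supports meet the countable set $D_x$, and all the other members of $\F$ vanish at $x$. By Lemma \ref{L: sort}, every set $S\subseteq X$ with $|S|=\dens X$ has $|S|$ elements in a single hyperplane, so it is not overcomplete.
\end{proof}

\begin{remark}
The functionals of a fundamental biorthogonal system in a space of density at least $\omega_2$ also satisfy the assumption of Lemma \ref{L: sort}, since every vector lies in the closed span of countably many vectors of the system. This recovers \cite[Theorem 3.6]{RS} and covers, in particular, $\ell_1(\Gamma)$ for $|\Gamma|\geq\omega_2$.
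\end{remark}

\begin{theorem}\label{T: l1}
The space $\ell_1(\omega_1)$ has no overcomplete set.
\end{theorem}

\begin{proof}
Suppose that $S\subseteq\ell_1(\omega_1)$ is overcomplete. For $\alpha<\omega_1$, let $e_\alpha$ be the $\alpha$-th vector of the canonical basis and consider the seminorm
$$p_\alpha(x):=\sum_{\alpha\leq\xi<\omega_1}|x(\xi)|\leq\|x\|.$$

\begin{claim}\label{Claim: half}
For every $\alpha<\omega_1$ there is $\beta\in(\alpha,\omega_1)$ such that $p_\beta(x)\leq\frac12p_\alpha(x)$ for all $x\in S$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Claim: half}]
Let $T\subseteq S$ be maximal with the property that
\begin{equation}\label{Eq: far}
p_\alpha(z)\geq1\qquad\text{for all }z\in e_\alpha+\spn T.
\end{equation}
Zorn's lemma applies, as this property holds for $T=\emptyset$ and passes to unions of chains. By \eqref{Eq: far}, $e_\alpha$ is not in the closed span of $T$. Since $S$ is overcomplete, $T$ is countable. Hence there is $\beta\in(\alpha,\omega_1)$ such that all vectors of $e_\alpha+\spn T$ are supported in $[0,\beta)$.

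Assume that $2p_\beta(x)>p_\alpha(x)$ for some $x\in S$. Then $p_\beta(x)>0$, so $x\notin T$. For $z\in e_\alpha+\spn T$ and $t\in\R$, we have
\begin{align*}
p_\alpha(z+tx)&=\sum_{\alpha\leq\xi<\beta}|z(\xi)+tx(\xi)|+|t|\,p_\beta(x)\\
&\geq p_\alpha(z)-|t|\big(p_\alpha(x)-p_\beta(x)\big)+|t|\,p_\beta(x)\geq p_\alpha(z)\geq1.
\end{align*}
Thus $T\cup\{x\}$ also satisfies \eqref{Eq: far}, against the maximality of $T$.
\end{proof}

Applying the claim repeatedly, we obtain countable ordinals $0=\alpha_0<\alpha_1<\dots$ with $p_{\alpha_n}(x)\leq2^{-n}\|x\|$ for all $x\in S$ and $n<\omega$. So every $x\in S$ vanishes at the coordinate $\sup_n\alpha_n<\omega_1$, which is absurd, because $S$ is linearly dense.
\end{proof}

\end{document}
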